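# Integral representations in the homology of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartel and Page proved that every rational representation of a finite group $G$ is the first rational homology of a closed hyperbolic 3-manifold with a free $G$-action. We prove that every $\mathbb ZG$-lattice occurs as first homology modulo torsion, and we determine which triple cup product forms can accompany it. We then include the torsion. We give a necessary and sufficient algebraic condition for a module to be $H_1(M;\mathbb Z)$ when $|G|$ is odd, and to be $H_1(M;\mathbb Z[1/2])$ when $G$ is arbitrary.

## 1. Introduction

Throughout, $G$ is a finite group. A *$G$-manifold* is a closed connected oriented smooth 3-manifold with a free orientation-preserving $G$-action. Modules are finitely generated left modules, and a *lattice* is a $\mathbb ZG$-module without $\mathbb Z$-torsion.

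### Previous results

Cooper and Long [CL] showed that every $G$ acts freely on a hyperbolic rational homology sphere. Bartel and Page [BP] proved that every $\mathbb QG$-module is $H_1(M;\mathbb Q)$ for a hyperbolic $G$-manifold $M$. Auckly, Kim, Melvin and Ruberman [AKMR, §1] then raised the problem of realising a given $\mathbb ZG$-module, possibly with torsion.

To my knowledge, only partial integral results were available.

- For $G=1$, Sullivan [Su] realised every alternating trilinear form as a triple cup product form.
- Adem and Hambleton [AH] found cohomological restrictions on $H_1(M;\mathbb Z)$ when it is finite, and studied the case of trivial action. They also record Pardon's result that $G$ acts freely on a $\mathbb Z_{(p)}$-homology sphere if $p\nmid |G|$.
- Sawin and Wood [SW] determined the closure of the set of profinite completions of 3-manifold groups. This controls finite quotients such as $H_1(M;\mathbb Z/m)$ for fixed $m$. It does not prescribe a lattice, or the torsion at all primes at once.

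### New results

Write $\overline H_1(M)=H_1(M;\mathbb Z)/\text{torsion}$, and let $\mu_M\in\bigwedge^3\overline H_1(M)$ be the triple cup product form on $H^1(M;\mathbb Z)$. This pair determines the ring $H^*(M;\mathbb Z)/\text{torsion}$ with its $G$-action.

**Theorem A.** *Let $G$ be any finite group.*

1. *For every $\mathbb ZG$-module $X$ there are a hyperbolic $G$-manifold $M$ and an equivariant surjection $H_1(M;\mathbb Z)\to X$ with finite kernel. In particular, every lattice occurs as $\overline H_1(M)$, and every lattice occurs as $H^1(M;\mathbb Z)$.*
2. *Let $X$ be a lattice and $\mu\in\bigwedge^3X$. There is a $G$-manifold with $(\overline H_1(M),\mu_M)\cong(X,\mu)$ if and only if $\mu$ lies in the image of the transfer $H_3(\Gamma;\mathbb Z)\to H_3(X;\mathbb Z)=\bigwedge^3X$ for some extension $\Gamma$ of $G$ by the module $X$. The manifold can be taken hyperbolic.*
3. *For every $\mathbb QG$-module $W$ and every $G$-invariant $\mu\in\bigwedge^3W$, there is a hyperbolic $G$-manifold with $(H_1(M;\mathbb Q),\mu_M)\cong(W,\mu)$.*

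The finite kernel in (1) cannot be removed in general: if $H_1(M;\mathbb Z)=0$, then $G$ has periodic cohomology. Our main theorem says which modules occur exactly.

For a subring $R\subseteq\mathbb Q$, give $RG$ the involution $\bar g=g^{-1}$, and let $I\subset RG$ be the augmentation ideal. Write $A^*$ for the conjugate transpose of a matrix $A$, and call $A$ *Hermitian* if $A^*=A$. For an $n\times n$ matrix put $\operatorname{coker}A=(RG)^n/(RG)^nA$.

**Theorem B.** *Suppose that $|G|$ is odd or that $1/2\in R$. For an $RG$-module $X$ the following are equivalent.*

- *(a) $X\cong H_1(M;R)$ for some $G$-manifold $M$.*
- *(b) $X\cong H_1(M;R)$ for some hyperbolic $G$-manifold $M$.*
- *(c) There are a Hermitian matrix $A$ over $RG$ and an exact sequence*
$$0\to X\to\operatorname{coker}A\to I\to0 .$$

Every $\mathbb QG$-module is the cokernel of an orthogonal projection, so the theorem of Bartel and Page is the case $R=\mathbb Q$. Here are two cases in which the criterion becomes fully explicit.

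**Corollary C.**

1. *Suppose every complex representation of $G$ is defined over $\mathbb Q$, as for $G=S_n$, and let $R=\mathbb Z[1/|G|]$. Then every $RG$-module is $H_1(M;R)$ for a hyperbolic $G$-manifold.*
2. *Let $G$ have odd prime order $p$. Let $X$ be a lattice, and let $\mathfrak a$ represent the Steinitz class of the $\mathbb Z[\zeta_p]$-module $X/X^G$. Then $X\cong H_1(M;\mathbb Z)$ for a (hyperbolic) $G$-manifold if and only if $\mathfrak a\bar{\mathfrak a}$ is principal. Hence all lattices occur if and only if $\mathbb Q(\zeta_p+\zeta_p^{-1})$ has class number one.*

The hypothesis in Theorem B cannot be dropped. The augmentation ideal of $\mathbb ZS_3$ has a Hermitian presentation matrix [Hi], but $S_3$ does not act freely on a homology sphere [Mi]. We do not classify $H_1(M;\mathbb Z)$, torsion included, for groups of even order. Already for $X=0$ that is the long-standing problem of which groups act freely on integral homology 3-spheres.

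### Tools

By [AKMR, Theorem A], every $G$-manifold is equivariantly homology cobordant to a hyperbolic one on which $G$ acts by isometries. The new action is free because the construction preserves the singular set. Such a cobordism preserves homology modules and cup products, so we ignore hyperbolicity from now on.

We use the standard isomorphism $\Omega_3(B\Gamma)\cong H_3(\Gamma;\mathbb Z)$ for oriented bordism. The proof of Theorem B uses formations, from the surgery theory of Wall and Ranicki [Ra], and the homotopy intersection form of Papakyriakopoulos and Turaev [Tu]. Adjusting equivariant linking numbers by clasps is also a classical technique; see for instance [GL].

## 2. Proof of Theorem A

**Lemma 2.1.** *Let $U$ be a real symplectic vector space with symplectic basis $m_j,l_j$, and let $K\subset U$ be Lagrangian. For all but finitely many $t$, the span $U_t$ of the vectors $l_j+tm_j$ is complementary to $K$.*

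*Proof.* Complementarity is the non-vanishing of a polynomial in $t$. So it suffices to check it after complexifying, at $t=\sqrt{-1}$. If $u=\sum c_j(l_j+\sqrt{-1}\,m_j)$ lies in $K_{\mathbb C}$, then so does $\bar u$. Hence $0=u\cdot\bar u=\pm2\sqrt{-1}\sum|c_j|^2$, and $u=0$. ∎

**Proposition 2.2.** *Let $1\to X\to\Gamma\to G\to1$ be exact with $X$ finitely generated abelian, and let $\alpha\in H_3(\Gamma;\mathbb Z)$. There are a closed connected oriented 3-manifold $N$ and a surjection $f:\pi_1N\to\Gamma$ with $f_*[N]=\alpha$ such that, for the associated $G$-cover $M$, the surjection $H_1(M;\mathbb Z)\to X$ has finite kernel.*

*Proof.* Represent $\alpha$ by a connected manifold $N\to B\Gamma$. After connected sums with copies of $S^1\times S^2$, the map $f$ on fundamental groups is onto. Then $H_1(M;\mathbb Z)\to X$ is onto and equivariant.

Choose finitely many loops in $M$ generating its kernel. Their images in $N$ lie in $\ker f$; represent them by a framed link. Add $n$ to every framing, and let $N_n$ be the result of surgery. The map to $B\Gamma$ extends over the trace of the surgery, and $\pi_1N_n$ surjects onto the fundamental group of the trace. Thus $N_n$ represents $\alpha$ and $\pi_1N_n\to\Gamma$ is onto.

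The $G$-cover $M_n$ of $N_n$ is obtained by surgery on the lifted link in $M$, again with $n$ added to every framing. Let $Y$ be the exterior of the lifted link. Apply Lemma 2.1 to $U=H_1(\partial Y;\mathbb R)$, with its basis of meridians and longitudes, and to $K=\ker(U\to H_1(Y;\mathbb R))$. For large $n$, the spaces $U_n$ and $U$ have the same image in $H_1(Y;\mathbb R)$. Therefore
$$H_1(M_n;\mathbb R)=H_1(Y;\mathbb R)/\operatorname{im}U=H_1(M;\mathbb R)/\langle\text{link components}\rangle=X\otimes\mathbb R .$$
So the surjection $H_1(M_n;\mathbb Z)\to X$ has finite kernel. ∎

*Proof of Theorem A.* For (1), take $\Gamma=X\rtimes G$. The statement about $H^1$ follows by realising the dual lattice.

For (2), suppose that $f:\pi_1(M/G)\to\Gamma$ lies over $G$ and induces $\overline H_1(M)\cong X$. Then $\mu_M$ is the image of $[M]$ in $H_3(X;\mathbb Z)$. By naturality of the transfer, this is the transfer of $f_*[M/G]$. Sufficiency now follows from Proposition 2.2. For necessity, take $\Gamma=\pi_1(M/G)/\ker(\pi_1M\to\overline H_1(M))$.

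For (3), choose a lattice $X$ spanning $W$, scaled so that $\mu/|G|\in\bigwedge^3X$. The composite $H_3(X)\to H_3(X\rtimes G)\to H_3(X)$ of inclusion and transfer is $\sum_g g$. It sends $\mu/|G|$ to $\mu$, so (2) applies. ∎

## 3. Formations

Let $\Lambda=RG$. Let $E$ be a projective $\Lambda$-module with a nonsingular skew-Hermitian form $\omega$, so that
$$\omega(ax,by)=a\,\omega(x,y)\,\bar b,\qquad \omega(y,x)=-\overline{\omega(x,y)}.$$
A *Lagrangian* is a free direct summand $L$ with $L=L^\perp$. "Complement" will always mean Lagrangian complement.

Any basis $l_i$ of $L$ extends to a *symplectic basis* $l_i,k_i$ of $E$, meaning that $\omega(k_i,l_j)=\delta_{ij}$ and $\omega(k_i,k_j)=0$. Indeed, choose $k_i$ satisfying the first condition. Every $a\in RG$ with $\bar a=-a$ has the form $b-\bar b$, so the matrix $(\omega(k_i,k_j))$ has the form $T-T^*$. Now replace $k_i$ by $k_i+\sum_jT_{ij}l_j$.

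Thus complements exist. Two complementary Lagrangians with dual bases $l_i,k_i$ have the common complement $\langle k_i+l_i\rangle$.

A *formation* is a triple $\Phi=(E;L,L')$ with $L,L'$ Lagrangians. We call it

- *trivial* if $L$ and $L'$ are complementary;
- *split* if $L$ and $L'$ have a common complement;
- *null* if its orthogonal sum with some trivial formation is split.

Write $E^-$ and $\Phi^-$ for the result of negating $\omega$. Let $\mathcal W(\Lambda)$ be the monoid of isomorphism classes of formations modulo the submonoid of null ones. The next lemma is standard, but we include a proof.

**Lemma 3.1.** *$\mathcal W(\Lambda)$ is a group with $-[\Phi]=[\Phi^-]$, and $[\Phi]=0$ only if $\Phi$ is null. The class of a formation is unchanged when either Lagrangian is replaced by a complement of it.*

*Proof.* Let $L_1,L_2$ be complementary. We first claim that if $(E;L,L_1)$ is null, then so is $(E;L,L_2)$.

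Suppose $K$ is a common complement of $L$ and $L_1$. Then the diagonal $\Delta\subset E\oplus E^-$ is a common complement of $L\oplus K$ and $L_2\oplus L_1$. Since $(E^-;K,L_1)$ is trivial, the claim holds in the split case. In general, add a trivial formation $(E';T,T')$ to make $(E;L,L_1)$ split. Then apply the split case to the complement $L_2\oplus T''$, where $T''$ is a common complement of $T$ and $T'$. This proves the claim. The same holds with the two Lagrangians interchanged.

For any Lagrangian $T$ of another module, $T\oplus L_1$ and $T\oplus L_2$ have a common complement. Applying the claim twice gives, for every formation $\Psi$,
$$\Psi\oplus(E;L,L_1)\text{ null}\ \Longrightarrow\ \Psi\oplus(E;L,L_2)\text{ null}.\tag{1}$$

If $L,K,K'$ are pairwise complementary, then $K\oplus K'$ is a common complement of $\Delta$ and $L\oplus L$. The same construction works for $L'$. Since $(E\oplus E^-;\Delta,\Delta)$ is split, the claim shows that $\Phi\oplus\Phi^-$ is null. So $\mathcal W(\Lambda)$ is a group.

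The last assertion of the lemma follows from (1) with $\Psi=(E;L,L_1)^-$. Finally, if $[\Phi]=0$, then the sum of $\Phi$ and some split formation is null. By (1) we may replace that split formation by a trivial one. So $\Phi$ is null. ∎

The next proof is a version of Zarhin's four-squares trick.

**Lemma 3.2.** $8\,\mathcal W(\Lambda)=0$.

*Proof.* Let $\Phi=(E;L,L')$, and take a symplectic basis $l_i',k_i'$ with $L'=\langle l'_i\rangle$. For $n\in\mathbb Z$, the module $\langle k_i'+nl_i'\rangle$ is a complement of $L'$. The coefficient of $1$ in $\omega$ is a symplectic form on $E\otimes\mathbb R$, with symplectic basis $gl'_i,gk'_i$. By Lemmas 2.1 and 3.1 we may therefore assume that $L$ and $L'$ are complementary over $\mathbb Q$.

Now take a symplectic basis $l_i,k_i$ with $L=\langle l_i\rangle$. Then $\mathbb QL'$ is spanned by vectors $k_i+\sum_j\theta_{ij}l_j$, where $\theta$ is Hermitian over $\mathbb QG$. The matrix $\theta$ determines $\Phi$, since $L'=E\cap\mathbb QL'$. The matrix $-\theta$ gives $\Phi^-$. A change of symplectic basis replaces $\theta$ by $q\theta q^*+T$, for any invertible $q$ and any Hermitian $T$ over $\Lambda$.

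Choose an integer $m\ge2$ such that $m\theta$ has entries in $\Lambda$. By Lagrange's theorem there is an integral quaternion of norm $m-1$. Its multiplication matrix $q_0$ satisfies $q_0q_0^{\mathsf T}\equiv-1$ and $\det q_0\equiv1\pmod m$. Lift its reduction modulo $m$ to $q\in SL_4(\mathbb Z)$. Then
$$(1\otimes q)(\theta\otimes1_4)(1\otimes q)^*=\theta\otimes qq^{\mathsf T}$$
differs from $-\theta\otimes1_4$ by a Hermitian matrix over $\Lambda$. Hence $4[\Phi]=-4[\Phi]$. ∎

The following computation is needed only when $|G|$ is even.

**Lemma 3.3.** *If $P$ is a finite 2-group and $\Lambda=\mathbb Z[1/2]P$, then $\mathcal W(\Lambda)=0$.*

*Proof.* Since $1/2\in\Lambda$, skew-Hermitian forms are the same as $(-1)$-quadratic forms. So $\mathcal W(\Lambda)$ is the surgery group $L_3^h(\Lambda)$, in its description by formations. We use the Rothenberg and localisation exact sequences [Ra, §1.10 and Chapter 3]:
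$$L_0^p(\Lambda)\xrightarrow{a}\widehat H^0(C_2;\widetilde K_0\Lambda)\to L_3^h(\Lambda)\to L_3^p(\Lambda),$$
$$L_0^p(\mathbb QP)\xrightarrow{b}\mathcal T\to L_3^p(\Lambda)\to L_3^p(\mathbb QP)=0 .$$
Here $L_0^p$ is the Witt group of nonsingular Hermitian forms on projective modules, $C_2$ acts by duality, and $a$ takes the underlying module. The group $\mathcal T$ is the Witt group of Hermitian linking forms on finite $\Lambda$-modules. The second sequence takes this form because $\Lambda$ is a maximal order, and its last term vanishes because $\mathbb QP$ is semisimple. It suffices to show that $a$ and $b$ are onto.

Every finite 2-subgroup of $GL_n(\mathbb Q)$ is conjugate into the signed permutation matrices [Se, Theorems 1 and 1′]. So each simple $\mathbb QP$-module contains a full $\Lambda$-lattice $Q$ with a positive definite unimodular invariant form. Hermitian Morita equivalence replaces the corresponding factor of $\Lambda$ by $\mathcal O=\operatorname{End}_\Lambda Q$, with the adjoint involution.

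The ring $\mathcal O$ is an Azumaya algebra over $O_F[1/2]$, where $F$ is a subfield of some $\mathbb Q(\zeta_{2^k})$ with $k\geq 2$. By Roquette [Ro], $\mathcal O\otimes\mathbb Q$ is either $F$ or a totally definite quaternion algebra over $F$. The involution is positive, so it is complex or quaternionic conjugation. The narrow class number of any such $F$ divides the class number of $\mathbb Q(\zeta_{2^k})$, since 2 is totally ramified. It is therefore odd, by Weber's theorem [Wa, Theorem 10.4].

The class group of $\mathcal O$ is a quotient of the narrow class group of $F$ [Re, Theorem 35.14]. Hence the classes $[Q]$ generate a subgroup of odd index in $\widetilde K_0\Lambda$. Each $Q$ carries a nonsingular form and $\widehat H^0$ is killed by 2, so $a$ is onto.

By dévissage, the part of $\mathcal T$ belonging to $\mathcal O$ is the sum of the Witt groups of $\mathcal O/\mathfrak p\mathcal O$ over the conjugation-stable odd primes $\mathfrak p$ of $F$. There are three cases.

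- *$\mathcal O$ is commutative and $F$ is real.* The cokernel of the residue map over all finite primes is $\mathrm{Cl}(F)/2$ [MH, IV.3.4], which is zero.
- *$F$ is not real.* Each such $\mathfrak p$ is inert over the maximal real subfield $F^+$ and contributes $\mathbb Z/2$. Write $\mathfrak p^h=(t)$ with $t\in F^+$ and $h$ odd. The form $\langle t\rangle$ maps to the generator of this summand.
- *$\mathcal O$ is quaternionic.* Then $\mathcal O/\mathfrak p\mathcal O$ is a matrix algebra with symplectic involution. Its Witt group is that of alternating forms over a field, which is zero.

Thus $b$ is onto. ∎

## 4. Necessity in Theorem B

Assume from now on that $|G|$ is odd or $1/2\in R$. Homology has coefficients in $R$ unless stated otherwise. Fix a central element $c\in\Lambda$ with
$$I\,(1-c-\bar c)=0\tag{2}$$
as follows. If $1/2\in R$, take $c=1/2$. Otherwise $|G|$ is odd, so no $g\neq1$ is conjugate to its inverse. Choose a union $T$ of conjugacy classes with $G\smallsetminus\{1\}=T\sqcup T^{-1}$, and take $c=-\sum_{g\in T}g$.

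### The formation of a Heegaard splitting

Let $M\to N$ be a principal $G$-bundle over a closed connected oriented 3-manifold. For now $M$ may be disconnected. Tildes denote preimages in $M$.

Choose a Heegaard splitting $N=V\cup_\Sigma V'$, and orient $\Sigma$ as $\partial V$. Let $S$ be $\Sigma$ minus an open disc, and choose $*\in\partial S$. The module
$$E=H_1(\tilde S,\tilde *)$$
is free, with basis the lifts of a free basis of $\pi_1(S,*)$. A choice of point in $\tilde *$ gives a boundary map $\partial:E\to H_0(\tilde *)=\Lambda$, with image in $I$. Let $z\in E$ be the boundary circle of $\tilde S$ through that point. Then $\partial z=0$.

For $y\in E$, let $y^+$ and $y^-$ be obtained by sliding the endpoints of $y$ to a second base point on $\partial S$, along the two boundary arcs. Put
$$\eta(x,y)=\sum_{g\in G}(x\cdot gy^+)\,g .$$
This pairing is nonsingular by Poincaré–Lefschetz duality. We orient $z$ and label the arcs so that
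$$\eta(x,z)=\partial x,\qquad \eta(x,y)+\overline{\eta(y,x)}=\partial x\,\overline{\partial y}.\tag{3}$$
The first identity counts the endpoints of $x$. The second follows from it, because $y\cdot x^+=-x\cdot y^-$ and $y^+-y^-=(\partial y)z$.

Now define
$$\omega(x,y)=\eta(x,y)-\partial x\;c\;\overline{\partial y}=\eta\bigl(x,\;y-(\partial y)\bar cz\bigr).$$
By (2) and (3), $\omega$ is skew-Hermitian. It is nonsingular because $y\mapsto y-(\partial y)\bar cz$ is unipotent. It does not depend on the chosen point of $\tilde *$, because $c$ is central. When either argument is a cycle, it is the ordinary equivariant intersection pairing.

Let $L$ and $L'$ be the kernels of the maps from $E$ to $H_1(\tilde V,\tilde *)$ and $H_1(\tilde V',\tilde *)$. Each is a free summand of half rank, with a basis of closed lifts of disjoint meridians. So both are Lagrangians. Both contain $z$ and lie in $\ker\partial$. Since $M$ is built from $\tilde S$ by attaching lifted meridian discs, discs along $\partial\tilde S$, and 3-cells,
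$$E/(L+L')=H_1(M,\tilde *).\tag{4}$$

**Proposition 4.1.** *The formation $(E;L,L')$ is null.*

*Proof.* We show that its class defines a homomorphism $\sigma:\Omega_3(BG)\to\mathcal W(\Lambda)$, and then that $\sigma=0$.

*Additivity.* For a connected sum of splittings, $S$ is a disc with two groups of bands, attached along disjoint boundary arcs. Accordingly $E=E_1\oplus E_2$, and the Lagrangians are direct sums. Basis loops from different groups either never cross, or cross once for each pair of ends. So there is a fixed $e\in\{0,\pm1\}$ with
$$\omega(x,y)=\partial x\,(e-c)\,\overline{\partial y}\qquad(x\in E_1,\ y\in E_2).$$
Let $z_1\in E_1$ be the boundary class of the first summand. It is orthogonal to itself and to $E_2$, and $\omega(x,z_1)=\partial x$ for $x\in E_1$. Hence $y\mapsto y-\partial y\,(e-\bar c)z_1$ maps $E_2$ isometrically onto $E_1^\perp$. It fixes both Lagrangians of $E_2$ pointwise. The formation of the connected sum is therefore the orthogonal sum of the two formations.

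*Independence of choices.* Stabilisation is connected sum with the genus one splitting of $S^3$, so it adds the trivial formation on $\Lambda^2$. Isotopies of $N$ lift equivariantly to $M$, and can be used to move the disc and base point. By the Reidemeister–Singer theorem, the class of the formation depends only on $M\to N$.

*Bordism invariance.* A bordism over $BG$ between connected manifolds can be taken connected, with handles only of indices 1, 2 and 3, attached in that order. The handles of index 1 and 3 add and remove summands $S^1\times S^2$. These have splittings with $L=L'$, so they contribute zero.

A 2-handle effects integral surgery on a knot with trivial monodromy. Choose a splitting in which $V$ is the boundary connected sum of a handlebody and a tubular neighbourhood of the knot. The surgery leaves $E$ and $L'$ unchanged. It replaces $L=\Lambda a\oplus L_0$ by $\Lambda b\oplus L_0$, where $a,b$ are closed lifts of the meridian and the framing curve that meet once. The plane $\langle a,b\rangle$ is nonsingular, and $L_0$ is a Lagrangian in its orthogonal complement. If $K_0$ is a complement of $L_0$ there, then $\Lambda(a+b)\oplus K_0$ is a common complement of the old and new Lagrangians. By Lemma 3.1 the class is unchanged.

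*Vanishing.* We now have a homomorphism $\sigma$ on the finite group $\Omega_3(BG)=H_3(G;\mathbb Z)$. By Lemma 3.2 it kills the odd part. This finishes the proof if $|G|$ is odd.

If $|G|$ is even, then $c=1/2$. The 2-part of $H_3(G;\mathbb Z)$ is the image of $H_3(P;\mathbb Z)$ for a Sylow 2-subgroup $P$. The formation of a bundle induced from $P$ is obtained by extension of scalars from $\mathbb Z[1/2]P$, so it is null by Lemma 3.3. ∎

### Hermitian data

A *datum* is a pair $(A,d)$, where $A$ is a Hermitian $n\times n$ matrix over $\Lambda$, the entries of the column $d$ generate $I$ as a left ideal, and $Ad=0$. Put
$$X(A,d)=\{x\in\Lambda^n: xd=0\}\,/\,\Lambda^nA .$$
Condition (c) says exactly that $X\cong X(A,d)$ for some datum.

Let $M$ be a $G$-manifold and $N=M/G$. Then $\tilde S$ is connected, so $\partial E=I$. By Proposition 4.1, after stabilising the splitting, $L$ and $L'$ have a common complement. So there is a symplectic basis $l_i,k_i$ with
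$$L=\langle l_i\rangle,\qquad L'=\langle l_i'\rangle,\qquad l_i'=l_i+\sum_jA_{ij}k_j .\tag{5}$$
The matrix $A$ is Hermitian because $L'$ is isotropic. With $d_i=\partial k_i$, the pair $(A,d)$ is a datum. We call data obtained in this way *geometric*.

By (4), $H_1(M,\tilde *)=\operatorname{coker}A$. The exact sequence
$$0\to H_1(M)\to H_1(M,\tilde *)\to I\to0$$
gives $H_1(M)\cong X(A,d)$. This proves (a)⇒(c).

## 5. Sufficiency in Theorem B

We attach a class in $H_3(G;R)$ to each datum. We then show that data with the same class differ stably by rank one Hermitian matrices, and realise those by surgery.

A datum defines a complex, augmented to $R$,
$$C(A,d):\qquad\Lambda\xrightarrow{d^*}\Lambda^n\xrightarrow{A}\Lambda^n\xrightarrow{d}\Lambda$$
in degrees $3,2,1,0$. It has an augmentation-preserving map to a free resolution of $R$, unique up to homotopy. The generator $1\otimes1$ of $R\otimes_\Lambda C_3$ is a cycle. Let $\kappa(A,d)\in H_3(G;R)$ be its image. The next lemma is analogous to the identification of the fundamental class in [AH, §2].

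**Lemma 5.1.** *For a geometric datum, $\kappa(A,d)$ is, up to sign, the image of $[N]$ in $H_3(G;R)$.*

*Proof.* The splitting gives a cellular chain complex for $M$ of the form
$$\Lambda^2\to\Lambda\delta\oplus L\oplus L'\to E\to\Lambda .$$
Here $\delta$ is a lift of the disc $\Sigma\smallsetminus S$, with boundary $z$. Up to sign, the two 3-cells have boundaries $(\delta,-z,0)$ and $(\delta,0,-z)$; the terms $-z$ are forced because these boundaries are cycles.

The first 3-cell, $\Lambda\delta\oplus L$ in degree 2, and $L$ in degree 1 form an acyclic subcomplex. The quotient by it is the homotopy equivalent complex
$$\Lambda\xrightarrow{\pm z}L'\to E/L\to\Lambda .$$
Since $\omega(k_i,z)=d_i$ and $\omega(k_i,l'_j)=\delta_{ij}$, we have $z=\sum\bar d_il_i'$. So this complex is $C(A,d)$, and $[N]$ corresponds to $\pm1\otimes1$. ∎

**Lemma 5.2.** *Fix $d$, and put $Z=\{x\in\Lambda^n:xd=0\}$. Then $\kappa(B,d)$ is additive in $B$. If $\kappa(B,d)=0$, then $B$ lies in the $R$-span $\mathcal N$ of the matrices $x^*x$ with $x\in Z$.*

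*Proof.* Extend $d$ to a free resolution of $R$,
$$\cdots\to\Lambda^s\xrightarrow{D_3}\Lambda^m\xrightarrow{D_2}\Lambda^n\xrightarrow{d}\Lambda .$$
Write $B=UD_2$ and $d^*U=wD_3$ with $w\in\Lambda^s$. Then $w$ represents $\kappa(B,d)$, which gives additivity.

Suppose that the class vanishes. After changing $w$ by an element of $\ker D_3$, its entries lie in $I$. The entries of $d^*$ generate $I$ as a right ideal, so $w=d^*T$ for some matrix $T$. Replace $U$ by $U-TD_3$. Then $B=UD_2$ and $d^*U=0$.

Thus $B=\sum u_j^*v_j$, where the rows $u_j$ of $U^*$ and $v_j$ of $D_2$ lie in $Z$. It follows that
$$2B=B+B^*=\sum_j\bigl((u_j+v_j)^*(u_j+v_j)-u_j^*u_j-v_j^*v_j\bigr)\in\mathcal N .$$

We also have $|G|B\in\mathcal N$. To see this, let $(y,x)$ be the coefficient of $1$ in $yx^*$. This is a unimodular symmetric $R$-bilinear form on $\Lambda^n$. The map $y\mapsto yB$ is self-adjoint, and its image lies in the free $R$-summand $Z$. It is therefore given by a symmetric tensor in $Z\otimes_RZ$. That is, $yB=\sum r_j(y,x_j)x_j$ for some $r_j\in R$ and $x_j\in Z$. Summing the $G$-conjugates of this identity gives
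$$|G|\,yB=\sum_jr_j\sum_g(y,gx_j)\,gx_j=\sum_jr_j\,y\,x_j^*x_j .$$

Since $2$ and $|G|$ generate the unit ideal of $R$, we conclude that $B\in\mathcal N$. ∎

**Lemma 5.3.** *If $(A,d)$ is geometric and $B\in\mathcal N$, then $X(A+B,d)\cong H_1(M')$ for some $G$-manifold $M'$.*

*Proof.* Keep the notation of (5). A row $x\in Z$ determines a class $\xi=\sum x_ik_i$ in $\ker\partial=H_1(\tilde S)$. By clearing denominators and repeating terms, write
$$B=\sum_{j=1}^m u_j^{-1}x_j^*x_j ,$$
where $x_j\in Z$, each $u_j$ is an integer invertible in $R$, and each associated class $\xi_j$ is integral. If $|G|$ is even, then $1/2\in R$, and we also arrange that each $\xi_j$ is twice an integral class. All the pairings $\omega(\xi_i,\xi_j)$ vanish, since $\langle k_i\rangle$ is isotropic.

Write $N=V\cup(\Sigma\times[0,1])\cup V'$, with $V$ at the bottom. As $\tilde S$ is connected, we can choose knots $\gamma_j$ in disjoint horizontal layers of $S\times(0,1)$ with closed lifts $\hat\gamma_j$ representing $\xi_j$.

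For a cycle $y$ of $(\tilde S\times[0,1],\tilde *\times[0,1])$ that avoids the lifted link, define $\operatorname{lk}_j(y)\in\Lambda$ as follows. Its coefficient at $g$ is the number of crossings of $y$ over $g\hat\gamma_j$, counted with their intersection signs in $\tilde S$. This is an intersection number with the vertical annulus above $g\hat\gamma_j$, so it depends only on the homology class of $y$ in the link exterior.

We claim that the knots and their framings can be chosen so that the lifted framing curves $\lambda_j$ satisfy
$$\operatorname{lk}_i(\lambda_j)=\delta_{ij}u_j .\tag{6}$$
For $i\ne j$, the left side is $0$ or $\omega(\xi_j,\xi_i)$, according to the order of the layers, so it vanishes.

For $i=j$, write $\operatorname{lk}_j(\lambda_j)=\sum s_gg$. For $g\ne1$, counting both overcrossings and undercrossings gives $s_g-s_{g^{-1}}=\xi_j\cdot g\xi_j=0$. If $|G|$ is even, take $\gamma_j$ to be a $(2,1)$-cable of a knot representing $\xi_j/2$. Then every $s_g$ with $g\neq1$ is divisible by 4.

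Push a finger of $\gamma_j$ around a loop with monodromy $g$ and clasp it with $\gamma_j$. This keeps $\xi_j$ fixed. It changes the non-identity part of $\sum s_gg$ by $\pm(g+g^{-1})$, with either sign available. Such moves make $s_g=0$ for all $g\ne1$. A choice of framing then gives $s_1=u_j$, which proves (6).

Let $M'$ be the $G$-manifold obtained by surgery on the lifted link, and let $Y$ be the exterior of that link in $\tilde S\times[0,1]$. The map
$$H_1(Y,\tilde *\times[0,1])\to E\oplus\Lambda^m,\qquad y\mapsto\bigl([y],(\operatorname{lk}_j y)_j\bigr)$$
is an isomorphism. Indeed, its first component is onto with kernel generated by the meridians of the link, and the meridians of the $\hat\gamma_j$ map, up to sign, to the standard basis $e_j$ of $\Lambda^m$.

Attaching $\tilde V$, $\tilde V'$ and the surgery tori imposes, respectively, the relations
$$l_i=0,\qquad l_i'+\sum_j\omega(l_i',\xi_j)e_j=0,\qquad \xi_j+u_je_j=0 .$$
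Capping off $\partial\tilde S$ adds no relation, since $z\in L$. Eliminate the $l_i$ and the $e_j=-u_j^{-1}\xi_j$. Since $\omega(l_i',\xi_j)=-\overline{(x_j)_i}$, the remaining relations on the $k_i$ are the rows of $A+\sum u_j^{-1}x_j^*x_j=A+B$.

Thus $H_1(M',\tilde *\times[0,1])=\operatorname{coker}(A+B)$, and the boundary map is still given by $d$. Its kernel is $H_1(M')$. ∎

*Proof of (c)⇒(a).* Let $X=X(A,d)$. The group $H_3(G;\mathbb Z)$ is finite, so it surjects onto $H_3(G;R)=H_3(G;\mathbb Z)\otimes R$. By Proposition 2.2 with $\Gamma=G$, some $G$-manifold has a quotient representing $\kappa(A,d)$. Let $(A_0,d_0)$ be a geometric datum for it. By Lemma 5.1, after replacing $A$ by $-A$ if necessary, $\kappa(A,d)=\kappa(A_0,d_0)$.

Consider the moves
$$(A,d)\mapsto\Bigl(A\oplus(1),\binom d0\Bigr),\qquad (A,d)\mapsto\bigl((Q^*)^{-1}AQ^{-1},\,Qd\bigr)\quad(Q\text{ invertible}).$$
Both preserve $X(A,d)$ and $\kappa$. Both send geometric data to geometric data: the first is Heegaard stabilisation, and the second is a change of symplectic basis.

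The entries of $d$ and $d_0$ generate the same left ideal, so elementary row operations give
$$\binom d0\to\binom d{d_0}\to\binom0{d_0}.$$
After these moves we may therefore assume $d=d_0$. Then $A-A_0\in\mathcal N$ by Lemma 5.2, and Lemma 5.3 realises $X(A,d)$. This completes the proof of Theorem B. ∎

## 6. Proof of Corollary C

Call a module *Hermitian* if it is the cokernel of a Hermitian matrix, or equivalently of a self-adjoint map $F^*\to F$ with $F$ free. By Theorem B, the direct sum of a realisable module and a Hermitian module is realisable.

**(1)** The zero module is realisable: take $A=e$ and $d=1-e$, where $e=|G|^{-1}\sum g$. So it suffices to show that every module is Hermitian.

The ring $RG$ is a product of matrix rings $\operatorname{End}_R(Q)$. Hence every module is a sum of modules $Q/rQ$ with $r\in R$. Each $Q$ is self-dual with endomorphism ring $R$, so a nonzero invariant symmetric form on it can be rescaled to be unimodular. This gives a self-adjoint isomorphism $h:Q^*\to Q$. Complete $Q$ to a free module by adding further modules of this kind. Using $rh$ on $Q$ and self-adjoint isomorphisms on the other summands presents $Q/rQ$.

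**(2)** Put $\zeta=\zeta_p$, $O=\mathbb Z[\zeta]$ and $\Lambda=\mathbb ZG$.

Suppose $X=H_1(M;\mathbb Z)$. The complex $O[1/p]\otimes_\Lambda C_*(M;\mathbb Z)$ is free. Its homology is projective and lies in degrees 1 and 2. By Poincaré duality, the Steinitz classes in these degrees are $[\mathfrak a]$ and $[\bar{\mathfrak a}]^{-1}$. Taking Euler characteristics in $K_0$ shows that they are equal. The prime above $p$ is principal, so $\mathfrak a\bar{\mathfrak a}$ is principal.

Conversely, suppose that $\mathfrak a\bar{\mathfrak a}$ is principal, and choose $\mathfrak a$ integral and prime to $p$. The class group of the real subfield injects into that of $\mathbb Q(\zeta)$ [Wa, Theorem 4.14]. So $\mathfrak a\bar{\mathfrak a}=(t)$ with $t$ real. Multiplying by a unit $(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$, we may assume $t\equiv1\pmod{1-\zeta}$.

View $\Lambda$ inside $\mathbb Z\times O$. Then $\tau=(1,t)$ lies in $\Lambda$. Checking locally, $J=\Lambda\cap(\mathbb Z\times\mathfrak a)$ is an invertible ideal with $J\bar J=\tau\Lambda$. So $x\bar y/\tau$ is a nonsingular Hermitian form on $J$, and it gives a self-adjoint isomorphism $h:J^*\to J$. The inverse ideal class gives $J'$ and $h'$ in the same way, and $J\oplus J'\cong\Lambda^2$.

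Let $\nu=\sum_{g}g$, and let $g_0$ generate $G$. The maps $0\oplus h'$ and $\nu h\oplus h'$ show that $J$ and $J/\nu J\cong\mathfrak a$ are Hermitian. The matrices
$$(0),\qquad(\nu),\qquad\begin{pmatrix}0&g_0-1\\ g_0^{-1}-1&0\end{pmatrix}$$
show that $\Lambda$, $O$ and $\mathbb Z^2$ are Hermitian. By the Diederichsen–Reiner classification [CR, §34B],
$$X\cong\mathbb Z^r\oplus O^s\oplus\Lambda^u\oplus X_0\qquad\text{with }X_0\in\{0,\mathfrak a,J\}.$$
So $X$ is the sum of a Hermitian module and either $0$ or $\mathbb Z$. These two modules are realised by $S^3$ and $S^1\times S^2$. Hence $X$ is realisable.

Finally, the norm maps the class group of $\mathbb Q(\zeta)$ onto that of its real subfield [Wa, Theorem 10.1]. Together with the injectivity used above, this gives the last assertion. ∎

## References

- [AH] A. Adem, I. Hambleton, *Free finite group actions on rational homology 3-spheres*, Forum Math. Sigma 7 (2019), e28.
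- [AKMR] D. Auckly, H. J. Kim, P. Melvin, D. Ruberman, *Equivariant hyperbolization of 3-manifolds via homology cobordisms*, arXiv:1804.03777.
- [BP] A. Bartel, A. Page, *Group representations in the homology of 3-manifolds*, Comment. Math. Helv. 94 (2019); arXiv:1605.04866.
- [CL] D. Cooper, D. D. Long, *Free actions of finite groups on rational homology 3-spheres*, Topology Appl. 101 (2000), 143–148.
- [CR] C. W. Curtis, I. Reiner, *Methods of Representation Theory I*, Wiley, 1981.
- [GL] S. Garoufalidis, J. Levine, *Homology surgery and invariants of 3-manifolds*, Geom. Topol. 5 (2001), 551–578.
- [Hi] J. A. Hillman, *An indecomposable $PD_3$-complex: II*, Algebr. Geom. Topol. 4 (2004), 1103–1109.
- [Mi] J. Milnor, *Groups which act on $S^n$ without fixed points*, Amer. J. Math. 79 (1957), 623–630.
- [MH] J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.
- [Ra] A. Ranicki, *Exact Sequences in the Algebraic Theory of Surgery*, Princeton University Press, 1981.
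- [Re] I. Reiner, *Maximal Orders*, Academic Press, 1975.
- [Ro] P. Roquette, *Realisierung von Darstellungen endlicher nilpotenter Gruppen*, Arch. Math. 9 (1958), 241–250.
- [SW] W. Sawin, M. M. Wood, *Finite quotients of 3-manifold groups*, arXiv:2203.01140.
- [Se] J.-P. Serre, *Bounds for the orders of the finite subgroups of $G(k)$*, in *Group Representation Theory*, EPFL Press, 2007.
- [Su] D. Sullivan, *On the intersection ring of compact three manifolds*, Topology 14 (1975), 275–277.
- [Tu] V. G. Turaev, *Intersections of loops in two-dimensional manifolds*, Mat. Sb. 106 (1978), 566–588.
- [Wa] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
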